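\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{remark}{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\eps}{\varepsilon}
\newcommand{\ee}{\mathrm{e}}
\newcommand{\inn}{\mathrm{in}}
\newcommand{\out}{\mathrm{out}}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\dist}{dist}

\title{Dissipative boundary conditions for nonlinear 1-D hyperbolic systems: necessity of the conditions $\hat\rho_p<1$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A quasilinear hyperbolic system on an interval, with linearized boundary matrix $K$, is exponentially stable in $C^1$ if $\hat\rho_\infty(K)<1$, and in $W^{2,p}$ if $\hat\rho_p(K)<1$. We prove converses of both statements. The first condition is necessary for every system whose coefficients of genuine nonlinearity avoid finitely many explicit hyperplanes. The second is necessary, for every $p$, every boundary map and every choice of speeds at the equilibrium, for almost every system of Burgers equations. In particular, the Hale--Silkowski condition $\hat\rho_0(K)<1$ does not imply nonlinear stability in $H^2$. The proofs use an arbitrarily small smooth solution to rearrange the characteristics along which high frequencies travel.
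\end{abstract}

\section{Introduction}

We study the equilibrium $0$ of the system
\begin{equation}\label{sys}
u_t+F(u)u_x=0\ \text{ in } [0,+\infty)\times[0,1],\qquad u^{\inn}(t)=G\big(u^{\out}(t)\big).
\end{equation}
The unknown takes values in $\R^n$, the maps $F$ and $G$ are of class $C^\infty$, $G(0)=0$, and
\[
F(0)=\Lambda=\diag(\Lambda_1,\dots,\Lambda_n),
\]
where the $\Lambda_i$ are real, distinct and nonzero. We write $u_i^{\inn}=u_i(\cdot,0)$ and $u_i^{\out}=u_i(\cdot,1)$ if $\Lambda_i>0$, and exchange the two ends if $\Lambda_i<0$. Set $K=G'(0)$, $r_i=1/|\Lambda_i|$, $r=\max_i r_i$, and
\[
\hat\rho_0(K)=\max_{\theta\in\R^n}\rho\big(\diag(\ee^{\mathrm i\theta_1},\dots,\ee^{\mathrm i\theta_n})K\big),\qquad
\hat\rho_p(K)=\inf_{\Delta}\|\Delta K\Delta^{-1}\|_p\quad(1\le p\le\infty).
\]
Here $\rho(\cdot)$ is the spectral radius, $\Delta$ runs over the diagonal matrices with positive diagonal, and the matrix norm is induced by the $\ell^p$-norm.

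The linear case is well understood. The system is then a difference equation with delays $r_i$. By a theorem of Silkowski \cite[Chapter 9]{HVL}, it is exponentially stable for all delays close to the $r_i$ exactly when $\hat\rho_0(K)<1$.

For nonlinear systems, the known criteria are sufficient conditions, and they depend on the norm. After the works of Slemrod \cite{Slemrod} and of Greenberg and Li \cite{GL} for $n=2$, exponential stability in $C^1$ was established under the condition $\hat\rho_\infty(K)<1$; see Qin \cite{Qin}, Zhao \cite{Zhao}, Li \cite{Li}, and Coron and Bastin \cite{CB}. Coron, Bastin and d'Andr\'ea-Novel \cite{CBA} showed that $\hat\rho_2(K)<1$ suffices in $H^2$. They also showed that $\hat\rho_0=\hat\rho_2$ for $n\le5$, while for each $n\ge6$ some matrices satisfy $\hat\rho_0<\hat\rho_2$. Coron and Nguyen \cite{CN}, working with positive speeds, proved that $\hat\rho_p(K)<1$ suffices in $W^{2,p}$. Later works treat source terms \cite{Hayat} and entropy solutions \cite{CEGGP,BCH}. The necessary conditions in \cite{Hayat} concern the existence of Lyapunov functions of a prescribed form.

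The closest result to ours is the main theorem of \cite{CN}. For each $m\ge1$, $n\ge2$ and $\tau>0$, it provides one pair $(F,G)$ with $\hat\rho_2(K)<1$ and $\hat\rho_\infty(K)<1+\tau$ which is not exponentially stable in $C^m$. It uses a particular $F$ and a matrix built from algebraically independent numbers. It does not decide whether $\hat\rho_\infty(K)<1$ is necessary for a given system, and it gives no obstruction in $W^{2,p}$ for finite $p$. Whether the sufficient conditions can be weakened, in particular to $\hat\rho_0(K)<1$, is asked in \cite[Section 1.2]{CEGGP}. To our knowledge this has remained open in $H^2$.

To state our results, let $\|\cdot\|_{m,p}$ be the norm of $W^{m,p}((0,1);\R^n)$, so that $\|\cdot\|_{m,\infty}$ is also the $C^m$-norm. Let $\D=C_c^\infty((0,1);\R^n)$. We call $(m,p)$ \emph{admissible} if $m\ge2$ and $1\le p\le\infty$, or if $(m,p)=(1,\infty)$.

\begin{definition}
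The equilibrium $0$ is \emph{exponentially stable} in $W^{m,p}$ (or in $C^m$, with $p=\infty$) if there are $\eps,\nu,C>0$ with the following property. Every datum $u^0$ in that space which satisfies the compatibility conditions and $\|u^0\|_{m,p}\le\eps$ generates a global solution, and $\|u(t)\|_{m,p}\le C\ee^{-\nu t}\|u^0\|_{m,p}$ for $t\ge0$.

There is \emph{norm inflation} in that space if, for every $\eps>0$, there are $T>0$ and a smooth solution on $[0,T]$ with $u(0)\in\D$, $\|u(0)\|_{m,p}\le\eps$ and $\|u(T)\|_{m,p}\ge1/\eps$.
\end{definition}

All the data constructed below lie in $\D$. They are therefore compatible to every order, and our negative results in $C^m$ also hold in $W^{m,\infty}$.

Our first theorem involves a nondegeneracy condition. Let $\lambda_i(u)$ be the eigenvalue of $F(u)$ close to $\Lambda_i$, and put
\[
\gamma_i=\frac{\partial}{\partial u_i}\frac1{|\lambda_i|}(0).
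\]
Thus $\gamma_i\neq0$ means that the $i$-th field is genuinely nonlinear at $0$. A \emph{block} of $K$ is a matrix $B=(K_{ij})_{i,j\in I}$, where $I$ is a strongly connected component of the graph having an arrow $j\to i$ when $K_{ij}\ne0$. A nonzero block is irreducible and has no zero row. A block is \emph{branching} if one of its rows has at least two nonzero entries.

A \emph{chain} of a branching block $B$ is a sequence $\sigma=(i_0,\dots,i_k)$ in $I$, with $k\ge0$, such that $K_{i_li_{l-1}}$ is the only nonzero entry of row $i_l$ of $B$ for $1\le l\le k$. We attach to it the row vector
\[
V(\sigma)=\Big(\gamma_{i_0}+\sum_{l=1}^k\gamma_{i_l}K_{i_li_{l-1}}\cdots K_{i_1i_0}\Big)\,(K_{i_0j})_{j\in I}.
\]
The condition is the following.
\begin{itemize}
\item[(N)] In each branching block, $V(\sigma)\ne0$ for every chain, and $V(\sigma)\neq V(\sigma')$ whenever $\sigma$ and $\sigma'$ have different first indices.
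\end{itemize}
If $n\ge2$ and $K$ is invertible with no zero entry, then (N) says exactly that all fields are genuinely nonlinear. For any $K$, it excludes only finitely many hyperplanes of vectors $\gamma$ (Remark~\ref{rem-N}).

\begin{theorem}\label{thm1}
Assume {\rm(N)}. If $\hat\rho_\infty(K)\ge1$, then $0$ is not exponentially stable in $C^m$ for any $m\ge1$. Consequently,
\[
0\text{ is exponentially stable in }C^1\iff\hat\rho_\infty(K)<1.
\]
If $\hat\rho_\infty(K)>1$, there is norm inflation in $C^m$ for every $m\ge2$.
\end{theorem}

For example, let $K=a\left(\begin{smallmatrix}1&1\\-1&1\end{smallmatrix}\right)$ with $1/2\le a<1/\sqrt2$, so that $\hat\rho_2(K)=\sqrt2a<1\le 2a=\hat\rho_\infty(K)$. Then \emph{every} genuinely nonlinear system with this boundary matrix is exponentially stable in $H^2$ and in no $C^m$. Bordering $K$ by zeros when $n>2$, one recovers the main theorem of \cite{CN}, now with $\hat\rho_\infty(K)=1$ allowed.

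Our second theorem covers all exponents $p$.

\begin{theorem}\label{thm2}
Let $\Lambda$ and $G$ be given. For almost every $\beta\in\R^n$, system \eqref{sys} with
\begin{equation}\label{burgers}
F(u)=\diag\big(\Lambda_1(1+\beta_1u_1),\dots,\Lambda_n(1+\beta_nu_n)\big)
\end{equation}
has the following properties for every admissible $(m,p)$. If $\hat\rho_p(K)\ge1$, then $0$ is not exponentially stable in $W^{m,p}$. If $\hat\rho_p(K)>1$ and $m\ge2$, there is norm inflation in $W^{m,p}$.
\end{theorem}

Combining this with the sufficient condition of \cite{CN} gives a characterization.

\begin{corollary}
Let the speeds be positive and let $1\le p\le\infty$. The following are equivalent:
\begin{itemize}
\item[(i)] $\hat\rho_p(K)<1$;
\item[(ii)] $0$ is exponentially stable in $W^{2,p}$ for every $F$ with $F(0)=\Lambda$;
\item[(iii)] $0$ is exponentially stable in $W^{2,p}$ for \eqref{burgers}, for a set of $\beta$ of positive measure.
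\end{itemize}
\end{corollary}

Rescaling the matrices of \cite{CBA} so that $\hat\rho_0(K)<1<\hat\rho_2(K)$, we also obtain:

\begin{corollary}
For every $n\ge6$ and every $\Lambda$, there is a system of $n$ Burgers equations with a linear boundary condition such that $\hat\rho_0(K)<1$ and norm inflation occurs in $H^m$ for every $m\ge2$.
\end{corollary}

For finite $p$, we do not know whether $\hat\rho_p(K)<1$ is necessary for each individual $F$ satisfying (N).

\begin{remark}\label{rem-N}
In a branching block there is no nonempty set $I'\subset I$ such that each row $i\in I'$ has a single nonzero entry, lying in a column of $I'$. Indeed, irreducibility would force $I'=I$. It follows that a chain has no repeated index, and that chains with different first indices have different sets of indices. The scalar factor in $V(\sigma)$ is a linear form in $\gamma$ whose support is the set of indices of $\sigma$. Hence (N) holds outside finitely many hyperplanes, defined over the field generated by the entries of $K$.
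\end{remark}

\begin{remark}
Genuine nonlinearity alone is not enough in Theorem~\ref{thm1}. Take $n=4$, $F(u)=\diag(1/(r_i+u_i))$ near $0$, and
\[
G(u)=-\begin{pmatrix}0&K_0\\ \mathrm{Id}&0\end{pmatrix}u,\qquad K_0=\frac35\begin{pmatrix}1&1\\-1&1\end{pmatrix}.
\]
Then $\gamma_i=1$ for all $i$ and $\hat\rho_\infty(K)=\sqrt{6/5}$. For $i=1,2$, a value $y$ crosses component $i$ in time $r_i+y$ and then component $i+2$ in time $r_{i+2}-y$. So $(u_1,u_2)(t,0)$ eventually solves a linear difference equation with constant delays and matrix $K_0$. Since $\hat\rho_0(K_0)<1$, this trace and its derivative decay exponentially, and $0$ is exponentially stable in $C^1$. Here $V(\sigma)=0$ for $\sigma=(1,3)$.
\end{remark}

Both proofs superpose a high-frequency wave on a much smaller smooth solution, whose role is to displace the characteristics. For Theorem~\ref{thm1} we separate all reflected characteristics. This is the key idea of \cite{CN}; we obtain the separation by a maximality argument in place of an explicit construction. For finite $p$ we must instead make waves meet in a prescribed pattern. In robust control, scaled small-gain conditions are known to be necessary against arbitrary structured time-varying perturbations \cite{KP,MT,Shamma,YD}. The difficulty here is that the only perturbations available are increasing changes of time, generated by a solution of the system itself.

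Section~\ref{sec2} contains a reduction to a linear problem, used for both theorems, and the proof of Theorem~\ref{thm1}. Theorem~\ref{thm2} is proved in Section~\ref{sec3}.

\section{Proof of Theorem~\ref{thm1}}\label{sec2}

\subsection{Some useful lemmas}

The positive constants $c,C$ depend only on $F,G,m,p$. The constants $C_T$, and those implied by $O_T$, may also depend on $T$.

We use the classical well-posedness theory \cite[Chapter 4]{LY}. For each $T$, a datum $u^0\in\D$ with $\|u^0\|_{1,\infty}$ small enough generates a unique $C^1$ solution on $[0,T]$, and
\[
\kappa(u):=\|u\|_{C^1([0,T]\times[0,1])}\le C_T\|u^0\|_{1,\infty}.
\]
This solution is smooth, by propagation of regularity. We call such solutions \emph{small}; the threshold may depend on $T,m,p$. For a small solution $u$ and $f\in\D$, let $S_uf$ be the solution $y$ of
\begin{equation}\label{lin}
\partial_xy_i+\lambda_i(u)^{-1}\partial_ty_i=0\quad(1\le i\le n),\qquad y^{\inn}=Ky^{\out},\qquad y(0)=f.
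\end{equation}

\begin{lemma}\label{lem-est}
Let $(m,p)$ be admissible, let $u,\bar u$ be small solutions with data $u^0,\bar u^0$, and let $\kappa=\kappa(u)+\kappa(\bar u)$. Then, for $f\in\D$,
\begin{gather}
\|S_u(\Lambda^m\partial_x^mu^0)(T)\|_p\le C\|u(T)\|_{m,p}+C_T\kappa\|u^0\|_{m,p},\label{est1}\\
\|u-\bar u-S_{\bar u}(u^0-\bar u^0)\|_\infty\le C_T\kappa\|u^0-\bar u^0\|_\infty,\qquad
\|u-\bar u\|_\infty\le C_T\|u^0-\bar u^0\|_\infty,\label{est2}\\
\|S_uf-S_{\bar u}f\|_\infty\le C_T\|u^0-\bar u^0\|_\infty\|f'\|_\infty.\label{est3}
\end{gather}
\end{lemma}

\begin{proof}
Put $[z]=\sup_x\|z(\cdot,x)\|_{L^p(0,T)}$. If $\partial_xz_i+\lambda_i(u)^{-1}\partial_tz_i=g_i$ and $z^{\inn}=Kz^{\out}+b$, then
\begin{equation}\label{basic}
[z]+\|z(T)\|_p\le C_T\big(\|z(0)\|_p+[g]+\|b\|_{L^p(0,T)}\big).
\end{equation}
This follows by integration along characteristics and Minkowski's inequality, since the number of reflections is bounded and the changes of variable are uniformly bi-Lipschitz. We also use the Gagliardo--Nirenberg product estimate on an interval:
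\begin{equation}\label{GN}
\Big\|\prod_{l=1}^s|\partial^{j_l}v|\Big\|_{L^p}\lesssim\|v\|_{L^\infty}^{s-1}\|v\|_{W^{j,p}},\qquad j=j_1+\dots+j_s.
\end{equation}

Let $E(u)$ be a smooth matrix whose rows are left eigenvectors of $F(u)$, with $E(0)=\mathrm{Id}$. Set $z^k=E(u)\partial_t^ku$ for $0\le k\le m$, and $M=\sum_{k\le m}[\partial_t^ku]$. Expressing time derivatives through the equation and using \eqref{GN} in $x$, we get
\begin{equation}\label{fixed}
\|z^k(t)-(-\Lambda)^k\partial_x^ku(t)\|_p\le C\kappa\|u(t)\|_{m,p}.
\end{equation}
Differentiate $u_x+F(u)^{-1}u_t=0$ in time. The source term for $z^k$ is
\[
g=O(\kappa|\partial_t^ku|)-E(u)\Big(\partial_t^k\big(F(u)^{-1}u_t\big)-F(u)^{-1}\partial_t^{k+1}u\Big).
\]
The last expression is a sum of products, with bounded coefficients, of at least two factors $\partial_t^{j_l}u_t$ with $\sum j_l\le k-1$. Thus \eqref{GN}, applied to $u_t(\cdot,x)$, gives $[g]\le C_T\kappa M$. The boundary term $b$ is $\partial_t^k(G(u^{\out})-Ku^{\out})$ plus traces of terms $O(\kappa|\partial_t^ku|)$. So \eqref{GN} also gives $\|b\|_p\le C_T\kappa M$.

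By \eqref{basic}, $M\le C_T(\|u^0\|_{m,p}+\kappa M)$, and hence $M\le C_T\|u^0\|_{m,p}$ for small $\kappa$. Applying \eqref{basic} to $z^m-S_u((-\Lambda)^m\partial_x^mu^0)$, and \eqref{fixed} at times $0$ and $T$, we obtain \eqref{est1}.

The difference $d=u-\bar u$ satisfies $d_x+F(\bar u)^{-1}d_t=(F(\bar u)^{-1}-F(u)^{-1})u_t$. So $E(\bar u)d$ solves the diagonal system associated with $\bar u$, with $|g|+|b|\le C\kappa\|d\|_\infty$. We use \eqref{basic} with $p=\infty$, first for $E(\bar u)d$ and then for $E(\bar u)d-S_{\bar u}d(0)$. This gives \eqref{est2}.

Finally, let $\bar y=S_{\bar u}f$. Differentiating \eqref{lin} in time and using \eqref{basic} gives $\|\bar y_t\|_\infty\le C_T\|f'\|_\infty$. The function $S_uf-\bar y$ has zero initial value, $b=0$, and $g_i=(\lambda_i(\bar u)^{-1}-\lambda_i(u)^{-1})\partial_t\bar y_i$. This yields \eqref{est3}.
\end{proof}

The next lemma reduces both theorems to a lower bound for $S_{\bar u}$.

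\begin{lemma}\label{lem-red}
Let $(m,p)$ be admissible and $\varrho\ge1$. Suppose that there are arbitrarily large $T$ with the following property. For every small $\delta>0$, there are $\bar u^0\in\D$ with $\|\bar u^0\|_{m,\infty}\le C\delta$ and functions $w_h\in\D$, indexed by a sequence $h\to0$, such that
\begin{gather*}
\|w_h\|_{m,p}\le1,\qquad \|\partial_x^kw_h\|_\infty\le Ah^{m-k}\quad(0\le k\le m+1),\\
\|S_{\bar u}(\Lambda^m\partial_x^mw_h)(T)\|_p\ge c\varrho^{T/(2r)}.
\end{gather*}
Here $A$ is independent of $h$, and also of $\delta$ if $m=1$. Then $0$ is not exponentially stable for the norm $\|\cdot\|_{m,p}$. If $\varrho>1$ and $m\ge2$, there is norm inflation.
\end{lemma}

\begin{proof}
Take $u^0=\bar u^0+\eps w_h$ with $0<\eps<1$. Then $\|u^0\|_{m,p}\le\eps+C\delta$ and $\|u^0\|_{1,\infty}\le C(\delta+\eps Ah^{m-1})$. When the last quantity is small, \eqref{est1}, \eqref{est3} and \eqref{basic} give
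\[
C\|u(T)\|_{m,p}\ge c\eps\varrho^{T/(2r)}-C_T\Big(\delta+\eps^2A^2h^{m-1}+(\delta+\eps Ah^{m-1})(\eps+\delta)\Big).
\]
If $m\ge2$, fix any $\eps$, then take $\delta$ small, and then $h$ small. If $m=1$, fix any $\eps$ that is small enough in terms of $T$, and then take $\delta$ small. In both cases
\[
\|u^0\|_{m,p}\le2\eps,\qquad\|u(T)\|_{m,p}\ge c\eps\varrho^{T/(2r)},
\]
with a new constant $c$ independent of $T$ and $\eps$. Both conclusions follow by taking $T$ large.
\end{proof}

It will be enough to work with one block. After a permutation $K$ is block triangular, and a diagonal conjugation makes its off-diagonal blocks arbitrarily small. Hence some block $B=(K_{ij})_{i,j\in I}$ satisfies
\begin{equation}\label{block}
\hat\rho_p(B)\ge\hat\rho_p(K).
\end{equation}
A path in the graph of $K$ that starts and ends in $I$ stays in $I$. Therefore, if $f_i=0$ for $i\notin I$, the components of $S_uf$ with indices in $I$ solve \eqref{lin} with $B$ in place of $K$.

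We record families of characteristics by graphs. A \emph{network with types in $I$} is a finite directed graph without directed cycles, in which each edge $e$ has a type $i(e)\in I$. Each vertex receives exactly one edge of each type and emits at most one. An edge may have no tail (an \emph{input}) or no head (an \emph{output}). A \emph{cycle} is a cycle of the underlying undirected graph; two parallel edges form a cycle.

Given real numbers $\xi=(\xi_e)$ on the inputs, define linear forms $\ell_e$ by
\begin{equation}\label{ell}
\ell_e(\xi)=\xi_e\ \text{ for an input},\qquad \ell_e=\sum_{j\in I}K_{i(e)j}\,\ell_{e_j}\ \text{ otherwise}.
\end{equation}
Here and below, $e_j$ is the edge of type $j$ entering the tail of $e$. The coefficient of an input in $\ell_e$ is the sum of the \emph{weights} of the directed paths from that input to $e$. The weight of a path is the product of the entries of $K$ met at its vertices.

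\begin{lemma}\label{lem-cycle}
Assume {\rm(N)} and let $B$ be branching. If a network with types in $I$ has a cycle, then it has a cycle $\cC$ for which the linear form
\[
\Phi=\sum_{e\in\cC}\pm\gamma_{i(e)}\ell_e
\]
is not zero. The sign records the direction in which $\cC$ runs through $e$.
\end{lemma}

\begin{proof}
Order the vertices totally so that every edge goes forward. Choose $\cC$ whose last vertex $v$ is as early as possible. The vertices before $v$ span a forest, and $\cC-v$ is a connected part of it.

Call an edge \emph{lateral} if it is not in $\cC$ and enters a vertex of $\cC-v$. By the forest property, at most one directed path starting from a given input ends with a lateral edge. Since $B$ has no zero row, each lateral edge is reached from some input by a path of nonzero weight. Thus, for any lateral edge $g$, we can choose $\xi$ so that $\ell_g(\xi)=1$ and the forms of all other lateral edges vanish at $\xi$.

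Split $\cC$ into maximal directed segments. Call an edge of a segment, other than its first, \emph{exposed} if its row of $B$ has a nonzero entry in a column $j$ different from the type of the preceding edge.

Suppose that some segment has an exposed edge, and let $e$ be its last one, with column $j$ as above. The types from $e$ to the end of the segment form a chain $\sigma$. Choose $\xi$ for the lateral edge $g=e_j$. On $\cC$, only the edges of this chain carry nonzero values, and $\Phi(\xi)=\pm V(\sigma)_j\ne0$.

If no edge is exposed, the types along each segment form a chain. Two segments leave the first vertex of $\cC$, with opposite signs. Their chains $\sigma,\sigma'$ have different first indices. Choose $\xi$ for the lateral edge of type $j$ entering this vertex. Then $\Phi(\xi)=\pm(V(\sigma)_j-V(\sigma')_j)$, which by (N) is nonzero for some $j$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm1}}

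Let $\varrho=\hat\rho_\infty(K)\ge1$, and let $B$ satisfy \eqref{block} with $p=\infty$. Take a large $t_*\notin\sum_i\Z r_i$ and put $T=t_*+\frac12\min_ir_i$.

Given a small solution $\bar u$, we build a network whose vertices are times, starting from $t_*$. For $i\in I$, the edge of type $i$ entering the vertex $t$ is the $i$-characteristic which leaves $[0,1]$ at time $t$. If this characteristic entered $[0,1]$ at a positive time, that time is its tail and becomes a vertex. Otherwise the edge is an input.

Let $t_s$ be the time reached from $t_*$ by following backward the types listed in a word $s=(i_1,\dots,i_k)$. If $\bar u$ is small enough, $t_s$ is defined exactly when $r_{i_1}+\dots+r_{i_k}<t_*$, and each input $e$ starts at a point $(0,x_e)$ with $0<x_e<1$. Distinct inputs of the same type have distinct $x_e$. Different words may give the same vertex.

\medskip
\noindent\emph{Step 1: separation.} We claim that, if $B$ is branching and $\delta$ is small, there is $\bar u^0\in\D$ with $\|\bar u^0\|_{m,\infty}<\delta$ whose network has no cycle.

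Among all such data, choose $\bar u^0$ for which the number of distinct $t_s$ is largest. Suppose that its network has a cycle, and take $\cC$ and $\Phi$ from Lemma~\ref{lem-cycle}. For fixed $T$ only finitely many networks can occur, up to isomorphism. So there is $\xi$ with $\max|\xi_e|=1$ and
\begin{equation}\label{lower}
|\Phi(\xi)|\ge 1/C_T.
\end{equation}
Fix $\chi\in C_c^\infty(-1,1)$ with $|\chi|\le\chi(0)=1$. For $h$ so small that the bumps in each component are disjoint and supported in $(0,1)$, put
\[
f_i(x)=\sum_{e\text{ input},\ i(e)=i}\xi_e\,\chi\Big(\frac{x-x_e}h\Big),\qquad u^0=\bar u^0+\eps f.
\]
Take $\eps>0$ so small that $\|u^0\|_{m,\infty}<\delta$ and distinct $t_s$ stay distinct. By maximality, equal $t_s$ stay equal. Thus $u$ and $\bar u$ have the same network.

Let $e\in\cC$ have type $i$. Write its characteristics for $u$ and $\bar u$ as $t=\varphi(x)$ and $t=\bar\varphi(x)$, and let $y=S_{\bar u}f$. By \eqref{est2}, $\varphi-\bar\varphi=O_T(\eps)$. Since $\kappa=O_T(\delta)$, \eqref{est2} then gives
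\[
u(\varphi(x),x)-\bar u(\bar\varphi(x),x)=\eps\,y(\bar\varphi(x),x)+O_T(\delta\eps).
\]
Along $\bar\varphi$ we have $y_i=\ell_e(\xi)$. For $j\ne i$, the function $y_j$ is $O_T(1)$ and is supported in $O_T(1)$ tubes of $j$-characteristics, each of width $O_T(h)$. These tubes are transversal to $\bar\varphi$, so $\int_0^1|y_j(\bar\varphi(x),x)|\,dx=O_T(h)$. The duration $D_e(u)=\int_0^1|\lambda_i(u(\varphi(x),x))|^{-1}dx$ of the edge therefore satisfies
\[
D_e(u)-D_e(\bar u)=\eps\big(\gamma_i\ell_e(\xi)+O_T(\delta+h)\big).
\]
For both solutions, the signed sum of the durations around $\cC$ is zero. Hence $\Phi(\xi)=O_T(\delta+h)$. This contradicts \eqref{lower} for small $\delta$ and $h$, and proves the claim.

\medskip
\noindent\emph{Step 2: growth.} Take $\bar u$ from Step 1 if $B$ is branching, and $\bar u=0$ otherwise. Add to the network an output $e_*$: a characteristic of some type in $I$ entering $[0,1]$ at time $t_*$. It is still inside $(0,1)$ at time $T$. In both cases, each input is joined to $e_*$ by at most one path of nonzero weight. Every path from an input to $e_*$ has at least $t_*/r\ge T/(2r)$ vertices.

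By the Perron--Frobenius theorem, there are $d_i>0$ and $\varrho'$ with $\sum_{j\in I}|K_{ij}|d_j=\varrho'd_i$ for $i\in I$. Conjugating $B$ by $\diag(d_i^{-1})$ shows that $\varrho'\ge\hat\rho_\infty(B)\ge\varrho$. On each input put $\xi_e=\pm d_{i(e)}$, with the sign of its coefficient in $\ell_{e_*}$. No cancellation occurs, so
\[
\ell_{e_*}(\xi)\ge d_{i(e_*)}\,\varrho^{T/(2r)}.
\]
Fix $\psi\in C_c^\infty(-1,1)$ with $\psi^{(m)}(0)=1$, and define
\[
w_{h,i}(x)=\Lambda_i^{-m}h^m\sum_{e\text{ input},\ i(e)=i}\xi_e\,\psi\Big(\frac{x-x_e}h\Big).
\]
For small $h$ the bumps in each component are disjoint, so $\|\partial_x^kw_h\|_\infty\le Ch^{m-k}$ for $k\le m+1$. Moreover, component $i(e_*)$ of $S_{\bar u}(\Lambda^m\partial_x^mw_h)$ equals $\ell_{e_*}(\xi)$ along $e_*$. After dividing $w_h$ by a constant, we can apply Lemma~\ref{lem-red} with $p=\infty$. This proves the two negative statements. The equivalence follows, since $\hat\rho_\infty(K)<1$ implies exponential stability in $C^1$ \cite{Li,CB}. \qed

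\section{Proof of Theorem~\ref{thm2}}\label{sec3}

We first show that the growth factor $\hat\rho_p$ can be approached using a special class of permutations. We then produce these permutations with small solutions of the Burgers system, and finally apply Lemma~\ref{lem-red}.

\subsection{Some useful lemmas}

A map $g:\{0,1\}^M\to\{0,1\}^M$ is \emph{triangular} if it has the form
\[
g(b)_l=b_l+\alpha_l(b_1,\dots,b_{l-1})\pmod 2.
\]
These maps form a group, the automorphism group of the binary tree of depth $M$. The next lemma says that they can imitate any finite group. Comparing labellings of a tree up to automorphisms is a device from Vershik's theory of filtrations \cite{Vershik}.

\begin{lemma}\label{lem-tree}
Let $H$ be a finite group and $\eta>0$. There are $M$ and $\pi:\{0,1\}^M\to H$ with the following property. For every $\phi\in H$, there is a triangular $g$ such that $\pi(g(b))=\phi\,\pi(b)$ for all $b$ outside a set of proportion at most $\eta$.
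\end{lemma}

\begin{proof}
For any $\pi$, let $\eta(\pi)\le1$ be the least $\eta$ for which the property holds. Fix a surjection $a\mapsto\phi_a$ from some $\{0,1\}^s$ onto $H$. Define $\pi'$ on $\{0,1\}^s\times\{0,1\}\times\{0,1\}^M$ by
\[
\pi'(a,j,b)=\phi_a^{\,j}\,\pi(b).
\]
Given $\phi$, choose $a_0$ with $\phi_{a_0}=\phi$. Consider the triangular maps $g'(a,j,b)=(a,j',g_{a,j}(b))$, where $j'=1-j$ if $a=a_0$, $j'=j$ otherwise, and each $g_{a,j}$ is triangular. The equation $\pi'\circ g'=\phi\pi'$ reads
\[
\pi(g_{a,j}(b))=\phi_a^{-j'}\phi\,\phi_a^{\,j}\,\pi(b).
\]
For each $(a,j)$, it can be satisfied outside a proportion $\eta(\pi)$ of the $b$. For $(a,j)=(a_0,0)$, it holds for all $b$ with $g_{a,j}=\mathrm{id}$. Hence $\eta(\pi')\le(1-2^{-s-1})\eta(\pi)$, and we iterate.
\end{proof}

Since $g$ is a bijection, the frequencies with which $\pi$ takes any two values of $H$ differ by at most $\eta$. Thus $\pi$ becomes equidistributed as $\eta\to0$.

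\begin{lemma}\label{lem-eig}
Let $1\le p<\infty$ and $\eta>0$, and let $P$ be an irreducible real matrix indexed by $I$ with $\hat\rho_p(P)=1$. There are $M$, a nonzero map $f:\{0,1\}^M\to\R^I$, and triangular maps $g_i$, $i\in I$, such that
\begin{equation}\label{eig}
\sum_{i,b}\big|(Pf(b))_i-f_i(g_i(b))\big|^p\le\eta\sum_{i,b}|f_i(b)|^p.
\end{equation}
\end{lemma}

Step 1 below is the separation argument of the scaled small-gain theorems \cite{MT,Shamma,YD}. For $p=2$, the weights in Step 2 are those of the embezzling states of van Dam and Hayden \cite{vDH}.

\begin{proof}
\emph{Step 1.} We find $x^1,\dots,x^q\in\R^I$, not all zero, such that
\begin{equation}\label{moments}
\sum_{a=1}^q|(Px^a)_i|^p=\sum_{a=1}^q|x_i^a|^p\qquad\text{for every }i\in I.
\end{equation}
Consider the convex hull of the vectors $(|(Px)_i|^p-|x_i|^p)_{i\in I}$ with $\|x\|_p=1$. It is compact. If it did not meet $[0,\infty)^I$, some linear form with coefficients $d_i\ge0$ would be negative on it, and by compactness we could take all $d_i>0$. Then $\|\Delta P\Delta^{-1}\|_p<1$ for $\Delta=\diag(d_i^{1/p})$, which is impossible. Absorbing the convex weights into the vectors, we get \eqref{moments} with $\ge$ in place of equality.

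By irreducibility, a bound on $\|\Delta P\Delta^{-1}\|_p$ bounds all the ratios $\Delta_{ii}/\Delta_{jj}$. So some $\Delta$ satisfies $\|\Delta P\Delta^{-1}\|_p=1$. Multiplying our inequalities by $\Delta_{ii}^p$ and summing shows that they are all equalities.

\emph{Step 2.} We pass from equal moments to permutations. Let $y\in\R^q$ and $Y=\sum_a|y_a|^p$. For $s>0$, the number of pairs $(a,k)$ with $k\ge1$ and $k^{-1/p}|y_a|\ge s$ is $\sum_a\lfloor|y_a|^ps^{-p}\rfloor$. This lies between $Ys^{-p}-q$ and $Ys^{-p}$. Therefore the $l$-th largest of the numbers $k^{-1/p}|y_a|$ lies between $(Y/(l+q))^{1/p}$ and $(Y/l)^{1/p}$. Restricting to $k\le R$ changes it by at most $(Y/R)^{1/p}$. Hence the decreasing list of the $qR$ remaining numbers is at $\ell^p$-distance $O(1)$ from $((Y/l)^{1/p})_{l\le qR}$, uniformly in $R$.

Let $\mathcal A=\{\pm\}\times\{1,\dots,q\}\times\{1,\dots,R\}$ and $x(\pm,a,k)=\pm k^{-1/p}x^a$. Apply the preceding estimate to $y_a=(Px^a)_i$ and to $y_a=x^a_i$, which have the same $Y$ by \eqref{moments}. Matching ranks and then signs, we obtain permutations $\phi_i$ of $\mathcal A$ with
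\[
\sum_{i\in I}\sum_{\zeta\in\mathcal A}\big|(Px(\zeta))_i-x_i(\phi_i\zeta)\big|^p=O(1).
\]
On the other hand, $\sum_{i,\zeta}|x_i(\zeta)|^p$ grows like $\log R$. Fix $R$ so that the ratio of these two sums is less than $\eta$.

\emph{Step 3.} Apply Lemma~\ref{lem-tree}, with a parameter $\eta'$, to the group of all permutations of $\mathcal A$. Let $g_i$ correspond to $\phi_i$. Fix $\zeta_0\in\mathcal A$ and put $f(b)=x(\pi(b)\zeta_0)$. Then $f(g_i(b))=x(\phi_i\pi(b)\zeta_0)$ outside a proportion $\eta'$ of the $b$, and $\pi(b)\zeta_0$ becomes equidistributed in $\mathcal A$ as $\eta'\to0$. So \eqref{eig} holds for small $\eta'$.
\end{proof}

\subsection{Construction of the small solution}

Let $\mathbb F$ be the smallest subfield of $\R$ which contains the $\Lambda_i$ and the $K_{ij}$ and satisfies $G(\mathbb F^n)\subset\mathbb F^n$. It is countable, so almost every $\beta$ satisfies:
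\begin{equation}\label{indep}
\beta_1,\dots,\beta_n\text{ are algebraically independent over }\mathbb F.
\end{equation}
We prove Theorem~\ref{thm2} for every such $\beta$. For \eqref{burgers}, the component $u_i$ is constant along the $i$-characteristics, and a value $y$ crosses $[0,1]$ in time
\[
\tau_i(y)=\frac{r_i}{1+\beta_iy}.
\]

Fix a nonzero block $B=(K_{ij})_{i,j\in I}$, a time $T>2r$, and an integer $L>1+2T/\min_ir_i$. Put $\theta_l=2^{-l}/(16L)$ for $l\ge0$. By Dirichlet's theorem, there are positive integers $N,N_1,\dots,N_n$ such that
\[
|\omega_0r_i-N_i|<\theta_0,\qquad\text{where }\omega_0=N/T.
\]
In particular $\omega_0r_i/2\le N_i\le2\omega_0r_i<N$.

Let $X_0$ be the following network with types in $\{1,\dots,n\}$. Its vertices are $0,\dots,N-1$. For $0\le k<N+N_i$ it has an edge $(i,k)$ of type $i$, going from $k-N_i$ to $k$. This edge is an input if $k<N_i$ and an output if $k\ge N$.

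Given $X_{l-1}$ and a function $\alpha_l$ from its non-input edges to $\{0,1\}$, define a double cover $X_l$ as follows. Its vertices and edges are the pairs $(v,b_l)$ and $(e,b_l)$ with $b_l\in\{0,1\}$. If $e$ goes from $v$ to $v'$, then $(e,b_l)$ goes from $(v,b_l+\alpha_l(e)\bmod2)$ to $(v',b_l)$; missing ends remain missing. An edge of $X_J$ is thus a triple $(i,k,b)$ with $b\in\{0,1\}^J$. We call $(k,b)$ its \emph{address}, and we call $k$ the \emph{level} of the vertex $(k,b)$. Every directed path has fewer than $L$ vertices.

We regard $\alpha_1,\dots,\alpha_J$ as functions on the non-input edges of $X_J$, by projection. Keeping only the edges with types in $I$ gives a network $X_J^I$, with its forms $\ell_e$. A \emph{state} on $X_J$ is a family of numbers $(a_e)$ such that
\[
a_e=G_{i(e)}(a_{e_1},\dots,a_{e_n})\qquad\text{for every non-input edge }e.
\]
It is determined by its values on the inputs.

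Given frequencies $\omega_1,\dots,\omega_J>0$, the \emph{address} of a time $t$ is
\[
\big(\lfloor\omega_0t\rfloor,\ \lfloor\omega_1t\rfloor\bmod2,\ \dots,\ \lfloor\omega_Jt\rfloor\bmod2\big).
\]
We say that $t$ is \emph{$q$-safe} if $\dist(\omega_lt,\Z)>q\theta_l$ for $0\le l\le J$.

Fix a small $\delta>0$. A \emph{tower of height $J$} consists of a network $X_J$ as above, frequencies $\omega_1,\dots,\omega_J$, a state $(a_e)$, and functions $U_i\in C_c^\infty(0,r_i)$, with the following properties.
\begin{itemize}
\item[(T1)] $\|U_i\|_{C^m}<\delta$. If $e$ is an input of type $i$, then $U_i(t)=a_e$ at every $1$-safe time $t$ having the address of $e$.
\item[(T2)] For every non-input edge $e$ of type $i$,
\[
|\omega_0\tau_i(a_e)-N_i|<\theta_0,\qquad\dist\big(\omega_l\tau_i(a_e)-\alpha_l(e),2\Z\big)<\theta_l\quad(1\le l\le J).
\]
\item[(T3)] For every edge, the set of times having its address has measure less than $2^{1-J}/\omega_0$. The $L$-safe times in this set have measure greater than $\frac23\,2^{-J}\omega_0^{-1}\prod_{l=0}^J(1-2L\theta_l)$.
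\end{itemize}
The last bound is at least $2^{-1-J}/\omega_0$. The choice $a=0$, $U=0$ gives a tower of height $0$. The $U_i$ will be the first outgoing traces of the small solution, and (T2) will make its characteristics follow the edges of $X_J$.

Let $e$ be an input of type $i$. The $1$-safe times having its address form a relatively compact subset of the interior of the set of times in $(0,r_i)$ having that address. We fix a smooth cutoff $\chi_e$, with $0\le\chi_e\le1$, which equals $1$ on the first set and has compact support in that interior.

Call a set $\mathcal E$ of non-input edges of $X_J^I$ \emph{free} if $\ell_e\ne0$ for $e\in\mathcal E$, and $\ell_e\ne\ell_{e'}$ for distinct $e,e'\in\mathcal E$ of the same type.

\begin{lemma}\label{lem-step}
Let $\delta$ be small enough, depending on $T$ but not on the tower. Given a tower of height $J$, a free set $\mathcal E$, and $\alpha:\mathcal E\to\{0,1\}$, there is a tower of height $J+1$ with the same $\alpha_1,\dots,\alpha_J$ and with $\alpha_{J+1}=\alpha$ on $\mathcal E$.
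\end{lemma}

\begin{proof}
View $a_e$ as a function of the input values, on the cube where they all lie in $(-\delta,\delta)$. Each partial derivative is a sum of at most $n^L$ products of at most $L$ entries of $G'$, evaluated at points $O_T(\delta)$. If $e$ and the input have types in $I$, this derivative is within $C_T\delta$ of the corresponding coefficient of $\ell_e$. These coefficients belong to a finite set depending only on $K$ and $L$.

So, for small $\delta$, the functions $a_e$ and $a_e-a_{e'}$, for distinct $e,e'\in\mathcal E$ of the same type, have no critical point in the cube. Their zero sets are closed and nowhere dense. By an arbitrarily small change we can therefore make the input values rational and all these functions nonzero. We add the corresponding small multiples of the $\chi_e$ to the $U_i$. Properties (T1)--(T3) persist, and now every $a_e$ lies in $\mathbb F$.

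For a pair $(i,y)$, set $\tilde\alpha(i,y)=\alpha(e)$ if $(i,y)=(i(e),a_e)$ for some $e\in\mathcal E$, and $\tilde\alpha(i,y)=0$ otherwise. This is well defined, and $\tilde\alpha(i,0)=0$. Put $\alpha_{J+1}(e)=\tilde\alpha(i(e),a_e)$ on all non-input edges.

Consider an integer relation $\sum k_{i,y}\tau_i(y)=0$ over the finitely many distinct pairs $(i(e),a_e)$. By \eqref{indep}, it is an identity between rational functions of $\beta$. The pole $\beta_i=-1/y$ shows that $k_{i,y}=0$ whenever $y\neq0$. Hence $\sum k_{i,y}\tilde\alpha(i,y)=0$. By Kronecker's approximation theorem, there are arbitrarily large $\omega_{J+1}$ such that
\[
\dist\big(\omega_{J+1}\tau_i(y)-\tilde\alpha(i,y),2\Z\big)<\theta_{J+1}\qquad\text{for all these pairs}.
\]

Keep $U$, and lift the state to $X_{J+1}$ by $a_{(e,b_{J+1})}=a_e$. Then (T1) and (T2) hold. The sets in (T3) are finite unions of intervals. As $\omega_{J+1}\to\infty$, prescribing the new bit retains a proportion of each set tending to $1/2$. Requiring $L$-safety for the new frequency as well retains a proportion tending to $(1-2L\theta_{J+1})/2$. So (T3) holds for large $\omega_{J+1}$.
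\end{proof}

\begin{lemma}\label{lem-girth}
Let $B$ be branching. There is a tower such that the set of all non-input edges with types in $I$ is free, in its network $X_J$ and in every network obtained from $X_J$ by further double covers.
\end{lemma}

\begin{proof}
Let $\Gamma_k$ be the subgraph of $X_J^I$ spanned by the vertices of level at most $k$. Let $\mathcal E_k$ be the set of edges of $X_J^I$ whose tail lies in $\Gamma_k$. Consider the property
\begin{equation}\tag{$\mathrm P_k$}
\Gamma_k\text{ has no cycle of length at most }4L.
\end{equation}
It passes to covers.

We first show that $(\mathrm P_k)$ makes $\mathcal E_k$ free. An input is joined to $e\in\mathcal E_k$ by at most one directed path. Since $B$ has no zero row, it follows that $\ell_e\ne0$. Suppose that $\ell_e=\ell_{e'}$ for distinct edges of the same type $i$, each of which is an input or lies in $\mathcal E_k$. There are three cases.

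If one of them, say $e$, is an input, then exactly one path of nonzero weight leads from the inputs to $e'$, and it starts with $e$. Its types form a chain with a repeated index, contrary to Remark~\ref{rem-N}.

If neither is an input and row $i$ of $B$ has a single nonzero entry, in column $j$, we replace $e,e'$ by $e_j,e'_j$. These are again distinct and have equal forms. Since levels decrease, after finitely many replacements we are in one of the other two cases.

In the last case, neither is an input and row $i$ has at least two nonzero entries. The tails $v,v'$ of $e,e'$ are distinct, and we may assume that the level of $v$ is at least that of $v'$. Two inputs are joined to $e$ by paths of nonzero weight which enter $v$ by different edges. As $\ell_e=\ell_{e'}$, both inputs are also joined to $e'$, by paths which must avoid $v$. These four paths contain a cycle through $v$ of length at most $4L$, contrary to $(\mathrm P_k)$. Thus $\mathcal E_k$ is free.

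It remains to reach $(\mathrm P_{N-1})$. Property $(\mathrm P_0)$ holds in $X_0$. Assume that a tower satisfies $(\mathrm P_k)$. All edges of $\Gamma_{k+1}$ lie in $\mathcal E_k$, so Lemma~\ref{lem-step} realizes any double cover of $\Gamma_{k+1}$, and this can be repeated.

We use the standard fact that double covers can remove short cycles. Suppose that $\Gamma_{k+1}$ has $Z>0$ cycles of minimal length $g$. A double cover has no shorter cycle. Its cycles of length $g$ are the two lifts of each such cycle on which $\alpha$ has even sum. Their number has average $Z$ over all $\alpha$, and equals $2Z$ for $\alpha=0$. So it is less than $Z$ for some $\alpha$. Finitely many covers therefore give $(\mathrm P_{k+1})$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm2}}

Here $\gamma_i=-r_i\beta_i$, so \eqref{indep} and Remark~\ref{rem-N} imply (N). The case $p=\infty$ thus follows from Theorem~\ref{thm1}.

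Let $p<\infty$, $m\ge2$ and $\varrho=\hat\rho_p(K)\ge1$. Take $B$ satisfying \eqref{block}, and keep the notation of the previous subsection. For a diagonal matrix $D$ with positive diagonal,
\[
(\min_iD_{ii})\,\hat\rho_p(B)\le\hat\rho_p(DB)\le(\max_iD_{ii})\,\hat\rho_p(B),
\]
and the same holds for any matrix in place of $B$. By continuity there is thus $\mu\ge0$ such that $P=\diag(\ee^{-\mu N_i})B$ satisfies $\hat\rho_p(P)=1$. Since $N_i\le2Nr/T$, the first inequality gives
\begin{equation}\label{mu}
\ee^{\mu N}\ge\varrho^{T/(2r)}.
\end{equation}

\noindent\emph{Step 1: growth in a network.} We claim that there are a tower and a nonzero vector $\xi$, on its inputs with types in $I$, such that
\begin{equation}\label{gain}
\Big(\sum_{e\text{ output},\ i(e)\in I}|\ell_e(\xi)|^p\Big)^{1/p}\ge\frac12\,\ee^{\mu N}\|\xi\|_p.
\end{equation}

Suppose first that $B$ is not branching. Let $d$ be a positive eigenvector of $(|P_{ij}|)$, with eigenvalue $\varrho'$. Conjugation by $\diag(d_i^{-1})$ turns $P$ into $\varrho'$ times a signed permutation matrix, so $\varrho'\ge1$. In the tower of height $0$, take $\xi_{(i,k)}=\ee^{\mu k}d_i$. By induction $|\ell_{(i,k)}(\xi)|\ge\ee^{\mu k}d_i$ on every edge, which gives \eqref{gain}.

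Suppose now that $B$ is branching. Fix the network $X_J$ of Lemma~\ref{lem-girth}. Then take $M$, $f$, $g_i$ from Lemma~\ref{lem-eig}, with $\eta$ to be chosen. The maps $g_i^{-1}$ are triangular. Hence $M$ applications of Lemma~\ref{lem-step} give a tower of height $J+M$ with the following property: if $e$ is an edge of $X_J^I$ of type $i$ with tail $v$, and $b'\in\{0,1\}^M$, then $(e,b')$ has tail $(v,g_i^{-1}(b'))$.

For $e=(i,k,b)$ put $z_e(b')=\ee^{\mu k}f_i(b')$, and let $\xi$ be the restriction of $z$ to the inputs. The error made by $z$ in the recursion \eqref{ell} is
\[
z_e(b')-\sum_{j\in I}K_{ij}\,z_{e_j}(g_i^{-1}(b'))=\ee^{\mu k}\Big(f_i(b')-\big(Pf(g_i^{-1}(b'))\big)_i\Big).
\]
By \eqref{eig} and induction over the edges of $X_J^I$,
\[
\sum_{b'}\big|\ell_{(e,b')}(\xi)-z_e(b')\big|^p\le C'\eta\|f\|_p^p,
\]
where $C'$ depends on $X_J$, $B$, $p$ and $\mu$, but not on $\eta$ or $M$. The shift $k\mapsto k+N$ maps the inputs bijectively onto the outputs. So the norm of $z$ on the outputs is $\ee^{\mu N}\|\xi\|_p$. Since $\|\xi\|_p\ge\|f\|_p$, we obtain \eqref{gain} for small $\eta$.

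From now on, $J$ denotes the height of the tower in \eqref{gain}.

\medskip
\noindent\emph{Step 2: the initial data.} For $t\in[0,r_i]$, let $x_i(t)$ be the point of $[0,1]$ at distance $t/\tau_i(U_i(t))$ from the outgoing end of component $i$. For small $\delta$, the map $x_i$ is a diffeomorphism onto $[0,1]$, within $C\delta$ of an affine map in $C^m$. Define $\bar u^0\in\D$ by
\[
\bar u_i^0(x_i(t))=U_i(t).
\]
Then $\|\bar u^0\|_{m,\infty}\le C\delta$, and $\bar u$ is a small solution on $[0,T+2r]$. The $i$-characteristic starting at $x_i(t)$ leaves at time $t$, so $\bar u_i^{\out}=U_i$ on $(0,r_i)$.

Let $A_i=\sum\xi_e\chi_e$, summed over the inputs of type $i$, with $A_i=0$ for $i\notin I$. Define $w_h\in\D$ by
\[
w_{h,i}(x_i(t))=\Big(\frac{h\,x_i'(t)}{\Lambda_i}\Big)^mA_i(t)\cos\Big(\frac th-\frac{m\pi}2\Big).
\]
As $h\to0$ with the tower fixed, we have $\|\partial_x^kw_h\|_\infty=O(h^{m-k})$ and
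\begin{equation}\label{osc}
\Lambda_i^m(\partial_x^mw_{h,i})(x_i(t))=A_i(t)\cos(t/h)+O(h).
\end{equation}
The upper bound in (T3) therefore gives, for small $h$,
\begin{equation}\label{up}
\|w_h\|_{m,p}^p\le C\,2^{-J}\omega_0^{-1}\|\xi\|_p^p.
\end{equation}
By Dirichlet's theorem, we can let $h\to0$ along a sequence for which $\tau_{i(e)}(a_e)/h\to0$ modulo $2\pi$ for every edge $e$. Put $y=S_{\bar u}(\Lambda^m\partial_x^mw_h)$ on $[0,T+2r]$.

\medskip
\noindent\emph{Step 3: the solution follows the network.} Let $e$ be an edge of type $i$ such that every directed path ending with $e$ has fewer than $q$ vertices before $e$. We claim that, uniformly over the $q$-safe times $t$ having the address of $e$,
\begin{equation}\label{follow}
\bar u_i^{\out}(t)=a_e,\qquad\text{and, if }i\in I,\qquad y_i^{\out}(t)=\ell_e(\xi)\cos(t/h)+o(1).
\end{equation}
For an input, this is (T1) together with \eqref{osc}. For any other edge we argue by induction on $q$. By (T2), the time $t'=t-\tau_i(a_e)$ is $(q-1)$-safe, and its address is the tail of $e$. The induction hypothesis and the boundary conditions give $\bar u_i^{\inn}(t')=a_e$ and, for $i\in I$,
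\[
y_i^{\inn}(t')=\ell_e(\xi)\cos(t'/h)+o(1).
\]
The $i$-characteristic entering at time $t'$ carries the value $a_e$, so it leaves exactly at time $t$. Since $(t-t')/h\to0$ modulo $2\pi$, claim \eqref{follow} follows.

\medskip
\noindent\emph{Step 4: conclusion.} Apply \eqref{follow} to the outputs, with $q=L$. For an output we have $t'<T<t$, so the characteristic is inside $(0,1)$ at time $T$. For small $\delta$, its position at time $T$, as a function of $t$, has derivative at least $1/(2r)$ in absolute value. The mean of $|\cos(t/h)|^p$ over any fixed interval tends to a positive constant depending only on $p$. The lower bound in (T3) thus gives, for small $h$,
\[
\|y(T)\|_p^p\ge c\,2^{-J}\omega_0^{-1}\sum_{e\text{ output},\ i(e)\in I}|\ell_e(\xi)|^p.
\]
Together with \eqref{mu}, \eqref{gain} and \eqref{up}, this yields
\[
\|S_{\bar u}(\Lambda^m\partial_x^mw_h)(T)\|_p\ge c\,\varrho^{T/(2r)}Q,\qquad\|w_h\|_{m,p}\le Q,
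\]
where $Q^p$ is the right-hand side of \eqref{up}, and $c$ is independent of $T$, $\delta$ and $h$. The functions $w_h/Q$ satisfy the assumptions of Lemma~\ref{lem-red}, and Theorem~\ref{thm2} is proved. \qed

\begin{thebibliography}{99}

\bibitem{BCH} G. Bastin, J.-M. Coron, and A. Hayat. Global boundary stabilization of 1d systems of scalar conservation laws. arXiv:2604.05054, 2026.

\bibitem{CB} J.-M. Coron and G. Bastin. Dissipative boundary conditions for one-dimensional quasi-linear hyperbolic systems: Lyapunov stability for the $C^1$-norm. \emph{SIAM J. Control Optim.}, 53:1464--1483, 2015.

\bibitem{CBA} J.-M. Coron, G. Bastin, and B. d'Andr\'ea-Novel. Dissipative boundary conditions for one-dimensional nonlinear hyperbolic systems. \emph{SIAM J. Control Optim.}, 47:1460--1498, 2008.

\bibitem{CEGGP} J.-M. Coron, S. Ervedoza, S. S. Ghoshal, O. Glass, and V. Perrollaz. Dissipative boundary conditions for $2\times2$ hyperbolic systems of conservation laws for entropy solutions in BV. \emph{J. Differential Equations}, 262:1--30, 2017. arXiv:1512.05151.

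\bibitem{CN} J.-M. Coron and H.-M. Nguyen. Dissipative boundary conditions for nonlinear 1-D hyperbolic systems: sharp conditions through an approach via time-delay systems. \emph{SIAM J. Math. Anal.}, 47:2220--2240, 2015. arXiv:1403.1747.

\bibitem{vDH} W. van Dam and P. Hayden. Universal entanglement transformations without communication. \emph{Phys. Rev. A}, 67:060302, 2003.

\bibitem{GL} J. M. Greenberg and T.-T. Li. The effect of boundary damping for the quasilinear wave equation. \emph{J. Differential Equations}, 52:66--75, 1984.

\bibitem{HVL} J. K. Hale and S. M. Verduyn Lunel. \emph{Introduction to functional-differential equations}. Springer, New York, 1993.

\bibitem{Hayat} A. Hayat. Exponential stability of general 1-D quasilinear systems with source terms for the $C^1$ norm under boundary conditions. arXiv:1801.02353, 2018.

\bibitem{KP} M. Khammash and J. B. Pearson. Performance robustness of discrete-time systems with structured uncertainty. \emph{IEEE Trans. Automat. Control}, 36:398--412, 1991.

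\bibitem{Li} T.-T. Li. \emph{Global classical solutions for quasilinear hyperbolic systems}. Masson, Paris, 1994.

\bibitem{LY} T.-T. Li and W. C. Yu. \emph{Boundary value problems for quasilinear hyperbolic systems}. Duke University Mathematics Series V, Durham, 1985.

\bibitem{MT} A. Megretski and S. Treil. Power distribution inequalities in optimization and robustness of uncertain systems. \emph{J. Math. Systems Estim. Control}, 3:301--319, 1993.

\bibitem{Qin} T. H. Qin. Global smooth solutions of dissipative boundary value problems for first order quasilinear hyperbolic systems. \emph{Chinese Ann. Math. Ser. B}, 6:289--298, 1985.

\bibitem{Shamma} J. S. Shamma. Robust stability with time-varying structured uncertainty. \emph{IEEE Trans. Automat. Control}, 39:714--724, 1994.

\bibitem{Slemrod} M. Slemrod. Boundary feedback stabilization for a quasilinear wave equation. In \emph{Control theory for distributed parameter systems and applications}, Lecture Notes in Control and Inform. Sci. 54, pages 221--237. Springer, Berlin, 1983.

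\bibitem{Vershik} A. M. Vershik. Theory of decreasing sequences of measurable partitions. \emph{St. Petersburg Math. J.}, 6:705--761, 1995.

\bibitem{YD} P. M. Young and M. A. Dahleh. Robust $\ell_p$ stability and performance. \emph{Systems Control Lett.}, 26:305--312, 1995.

\bibitem{Zhao} Y. C. Zhao. \emph{Classical solutions for quasilinear hyperbolic systems}. Thesis, Fudan University, 1986.

\end{thebibliography}

\end{document}
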